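\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.2cm, right=3.2cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{claim}{\textsc{Claim}}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm (\roman*)}}

\newcommand{\I}{\mathsf{I}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\dd}{\mathsf{d}^\star}
\newcommand{\Univ}{\mathrm{Univ}}
\newcommand{\Exh}{\mathrm{Exh}}
\newcommand{\nf}[1]{\left\|#1\right\|_\varphi}

\begin{document}

\title[A zero-one law for cluster points of dense orbits]{A zero-one law for cluster points of dense orbits, invariant measures, and analytic P-ideals}
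\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a continuous homomorphism of a Polish group which has a dense set of uniformly recurrent points or an invariant probability measure with full support. For a large class of analytic P-ideals $\I$, including the ideal of density zero sets, we prove that $T$ is $\I$-universal as soon as one universal orbit has one $\I$-cluster point. Earlier results of Leonetti and Zhao require a hypercyclic orbit which converges to $0$ along a large set of indexes. We show that this requirement is strictly stronger: there is a chaotic, upper frequently hypercyclic operator on a Fr\'echet space for which no nonzero orbit converges to $0$ along a set of positive upper density. On Banach spaces, we also characterize upper frequent hypercyclicity with no standing recurrence hypothesis.

Lastly, we construct a chaotic Hilbert space operator with dense generalized kernel which is not frequently hypercyclic. This answers a question of Bonilla, Grosse-Erdmann, L\'opez-Mart\'inez, and Peris.
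\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $(X,T)$ stands for a dynamical system, so that $T$ is a continuous selfmap of a topological space $X$. We study how much must be known about a single dense orbit in order to conclude that some orbit visits every nonempty open set along a large set of times.

Our starting point is a theorem of Leonetti \cite[Corollary 5.21]{Leo}, which extends a Hilbert space result of Grivaux, Matheron, and Menet \cite[Theorem 5.23]{GMM}. It states that a Banach space operator with a dense set of uniformly recurrent vectors is upper frequently hypercyclic if and only if some hypercyclic orbit converges to $0$ along a set of positive upper density. Moreover, upper density can be replaced by any translation invariant exhaustive submeasure. The condition on the orbit is equivalent to the positivity of the Grivaux--Matheron parameter $c(T)$, recalled in \eqref{eq:cT} below. Recently, Zhao \cite[item Q64]{Zhao} answered \cite[Question 8.12]{GMM} by proving that $c(T)>0$ implies upper frequent hypercyclicity also for operators which admit an invariant probability measure with full support.

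Our main result, Theorem \ref{thm:main}, holds for homomorphisms of Polish groups under either recurrence hypothesis. It replaces convergence to $0$ by the existence of an arbitrary cluster point, a condition which is evidently necessary. For linear systems and asymptotic density, we obtain the following.
\begin{enumerate}
\item Let $T$ be a hypercyclic operator on a Fr\'echet space with a dense set of uniformly recurrent vectors, or with an invariant probability measure of full support. Then either $T$ is upper frequently hypercyclic, or there is a continuous seminorm $p$ such that $p(T^nx)\to\infty$ in density for every hypercyclic vector $x$ (see Corollary \ref{cor:frechet}).
\item The first alternative may hold although $c(T)=0$, even if $T$ is chaotic. Hence the characterization of \cite{Leo} is false on Fr\'echet spaces, and (i) is not covered by the criteria based on $c(T)>0$ (see Theorem \ref{thm:frechetexample}).
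\item An operator on a separable Banach space is upper frequently hypercyclic if and only if a cyclic vector has orbit convergent to $0$ along a set $A$, and each nonempty open set is visited by some orbit along a subset of $A$ of positive upper density (see Theorem \ref{thm:unconditional}).
\item Upper density cannot be replaced by lower density in the conclusion, even for chaotic Hilbert space operators with dense generalized kernel. This settles \cite[Question 2.13]{BGLP} in the negative (see Theorem \ref{thm:hilbertexample}).
\end{enumerate}
Background on linear dynamics can be found in \cite{BM, GP}.

\subsection{Preliminaries on ideals}
By an \emph{ideal} on the set $\omega$ of nonnegative integers we mean a family $\I\subsetneq\mathcal P(\omega)$ which contains the family $\mathrm{Fin}$ of finite sets and is stable under subsets and finite unions. We put $\I^+:=\mathcal P(\omega)\setminus \I$. The main example is $\Z:=\{S\subseteq\omega:\dd(S)=0\}$, where
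$$
\dd(S):=\limsup_{n\to\infty}\frac{|S\cap[0,n)|}{n}
$$
is the upper asymptotic density. The lower density is the corresponding lower limit. A set is \emph{syndetic} if, for some $h\ge1$, it meets every interval $[n,n+h)$ with $n\in\omega$.

\subsection{Cluster points, limit points, and universality}
For $x\in X$ and $U,V\subseteq X$, consider the return sets
$$
N(x,U):=\{n\in\omega:T^nx\in U\}\quad\text{and}\quad N(U,V):=\{n\in\omega:T^n[U]\cap V\neq\emptyset\}.
$$
We follow the terminology of \cite{Leo}. A point $\eta$ is an \emph{$\I$-cluster point} of the orbit of $x$ if $N(x,U)\in\I^+$ for each open $U\ni\eta$. It is an \emph{$\I$-limit point} if $\lim_{n\in A}T^nx=\eta$ for some $A\in\I^+$. These points form sets $\Gamma_x(\I)$ and $\Lambda_x(\I)\subseteq\Gamma_x(\I)$, respectively. We call $x$ \emph{$\I$-universal} if $\Gamma_x(\I)=X$, and we write $\Univ_T(\I)$ for the set of such points. If this set is nonempty, then $T$ is \emph{$\I$-universal}. The prefix is dropped if $\I=\mathrm{Fin}$. Note that the orbit of a universal point consists of universal points. Lastly, $x$ is \emph{uniformly recurrent} if $N(x,U)$ is syndetic for each open $U\ni x$.

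For operators, ``universal'' becomes ``hypercyclic,'' and $\Z$-hypercyclicity is called \emph{upper frequent hypercyclicity}. An operator is \emph{frequently hypercyclic} if some orbit visits each nonempty open set with positive lower density, and \emph{chaotic} if it is hypercyclic and its periodic points are dense. A vector is \emph{cyclic} if its orbit spans a dense subspace. For a hypercyclic operator we set
\begin{equation}\label{eq:cT}
c(T):=\inf\nolimits_{W}\ \sup\{\dd(N(x,W)):x\text{ is hypercyclic}\},
\end{equation}
where $W$ ranges over the open neighborhoods of $0$, see \cite{GM} and \cite[Definition 5.15]{Leo}.

\subsection{Plan}
Section \ref{sec:ideals} describes the ideals we work with. Section \ref{sec:return} collects the properties of return sets we need; the main new tool is Proposition \ref{prop:fubini}, which relates Baire category to invariant measures. In Section \ref{sec:main} we prove the zero-one law and its consequences, and we strengthen the ``empty or comeager'' theorem of \cite{Leo}. The two examples are constructed in Section \ref{sec:examples}.

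\subsection{Notations}
Groups are written additively but need not be commutative. An \emph{invariant measure} is a $T$-invariant Borel probability measure. For $S\subseteq\omega$ and $k\in\omega$, we put $S-k:=\{n\in\omega:n+k\in S\}$. Intervals of indexes are intervals of integers, even if their endpoints are not integers. The scalar field $\mathbb K$ is $\mathbb R$ or $\mathbb C$.

\section{Analytic P-ideals and nonpathological submeasures}\label{sec:ideals}

In what follows, $\varphi:\mathcal P(\omega)\to[0,\infty)$ is a \emph{lower semicontinuous submeasure}. This means that $\varphi$ is monotone and subadditive, $\varphi(\emptyset)=0$, and $\varphi(S)=\sup_n\varphi(S\cap[0,n])$ for all $S$. Put
$$
\nf{S}:=\lim_{m\to\infty}\varphi(S\setminus[0,m])\quad\text{and}\quad\Exh(\varphi):=\{S\subseteq\omega:\nf S=0\}.
$$
The map $\nf{\cdot}$ is monotone, subadditive, and unaffected by finite changes. We always assume $\nf\omega>0$. By Solecki's theorem \cite{Sol}, the ideals $\Exh(\varphi)$ are precisely the analytic P-ideals.

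The first notion below is taken from \cite[Definition 2.3]{Leo}; for the second one, see \cite{Far}.

\begin{defi}\label{defi:phi}
We say that $\varphi$ is:
\begin{enumerate}
\item \emph{strongly-right-translation invariant} if there is $\tau>0$ such that $\nf{S-k}\ge\tau\nf S$ for all $S\subseteq\omega$ and $k\in\omega$;
\item \emph{nonpathological} if $\varphi(S)=\sup_\nu\nu(S)$ for all $S\subseteq\omega$, where $\nu$ ranges over the countably additive measures on $\omega$ with $\nu\le\varphi$.
\end{enumerate}
\end{defi}

\begin{example}\label{ex:phi}
The submeasure $\varphi(S):=\sup_{n\ge1}|S\cap[0,n)|/n$ satisfies $\nf\cdot=\dd$. It has both properties, with $\tau=1$. The same holds for the analogous submeasure with weights $1/(k+1)$, which yields the upper logarithmic density. Further examples are $\min\{1,|S|\}$ and $\min\{1,\sum_{k\in S}1/(k+1)\}$, which yield $\mathrm{Fin}$ and a summable ideal.
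\end{example}

The next diagonal argument is known, cf. \cite[Theorem 2.2]{BL}.

\begin{lem}\label{lem:diagonal}
Let $S_1\supseteq S_2\supseteq\cdots$ be subsets of $\omega$ with $\nf{S_k}\ge\kappa$ for all $k$. Then there is $A\subseteq\omega$ such that $\nf A\ge\kappa$ and $A\setminus S_k$ is finite for all $k$.
\end{lem}
\begin{proof}
Choose finite sets $F_k\subseteq S_k\setminus[0,k]$ with $\varphi(F_k)>\kappa-2^{-k}$, and put $A:=\bigcup_kF_k$. Then $A\setminus S_k\subseteq\bigcup_{i<k}F_i$, and $\varphi(A\setminus[0,m])\ge\sup_{k\ge m}\varphi(F_k)\ge\kappa$ for all $m\ge1$.
\end{proof}

\section{Return sets}\label{sec:return}

For an open set $U\subseteq X$ and $\kappa\ge0$, define
$$
G(U,\kappa):=\{y\in X:\nf{N(y,U)}\ge\kappa\}.
$$
We begin with a standard observation, cf. \cite{BR, BG} and \cite[Proposition 5.16]{Leo}.

\begin{lem}\label{lem:Gdelta}
Let $(X,T)$ be a dynamical system and $\I=\Exh(\varphi)$. Then\textup{:}
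\begin{enumerate}
\item Each $G(U,\kappa)$ is a $G_\delta$-set.
\item Suppose that $X$ is Polish and that each nonempty open $U$ admits $\kappa>0$ for which $G(U,\kappa)$ is dense. Then $\Univ_T(\I)$ is comeager.
\item If $\varphi$ is strongly-right-translation invariant and $x$ is universal, then the set $G(U,\tau\nf{N(x,U)})$ is a dense $G_\delta$-set for each open $U$.
\end{enumerate}
\end{lem}
\begin{proof}
The map $y\mapsto\varphi(N(y,U)\setminus[0,m])$ is lower semicontinuous. Indeed, a strict lower bound for its value is witnessed by a finite set $F\subseteq N(y,U)$, and $\bigcap_{n\in F}T^{-n}[U]$ is open. Since $G(U,\kappa)=\bigcap_{m,j}\{y:\varphi(N(y,U)\setminus[0,m])>\kappa-2^{-j}\}$, we get (i). For (ii), intersect the given sets over a countable base. For (iii), the identity $N(T^kx,U)=N(x,U)-k$ shows that the set contains the orbit of $x$.
\end{proof}

Our recurrence hypothesis is the following.

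\begin{defi}\label{defi:R}
Let $X$ be a Polish space. The pair $(T,\varphi)$ has \emph{property} (R) if every nonempty open set $U\subseteq X$ satisfies at least one of these conditions:
\begin{enumerate}[label={\rm (\textsc{r}\arabic*)}]
\item\label{r1} $U$ contains a uniformly recurrent point;
\item\label{r2} $\varphi$ is nonpathological and $\mu(U)>0$ for some invariant measure $\mu$.
\end{enumerate}
\end{defi}

Thus (R) holds for every $\varphi$ if the uniformly recurrent points are dense. It holds for all the submeasures of Example \ref{ex:phi} if $T$ has an invariant measure with full support.

In case \ref{r1}, the next lemma is the pigeonhole argument of \cite[Claim 5.24]{GMM} and \cite[Lemma 5.18]{Leo}. Invariant measures were used for the same purpose, in the case of upper density, in \cite{Zhao}.

\begin{lem}\label{lem:average}
Assume \textup{(R)} and let $U\subseteq X$ be a nonempty open set. Then there are $\delta>0$ and a probability measure $\mu$, which is finitely supported or invariant, such that
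$$
\int_X\nf{A\cap N(z,U)}\,d\mu(z)\ge\delta\nf A\quad\text{for all }A\subseteq\omega.
$$
\end{lem}
\begin{proof}
The integrand is the decreasing limit of the bounded lower semicontinuous functions $f_m(z):=\varphi(A_m\cap N(z,U))$, where $A_m:=A\setminus[0,m]$. In particular, it is Borel.

If $z_0\in U$ is uniformly recurrent, then $\omega=\bigcup_{i<h}N(T^iz_0,U)$ for some $h\ge1$. By subadditivity, we can take $\delta:=1/h$ and let $\mu$ be the average of the point masses at $z_0,\ldots,T^{h-1}z_0$.

In case \ref{r2}, let $\mu$ be invariant with $\delta:=\mu(U)>0$. For each measure $\nu\le\varphi$,
$$
\int f_m\,d\mu\ge\int\nu(A_m\cap N(z,U))\,d\mu(z)=\sum_{n\in A_m}\nu(\{n\})\,\mu(T^{-n}[U])=\delta\,\nu(A_m).
$$
Taking the supremum over $\nu$ gives $\int f_m\,d\mu\ge\delta\varphi(A_m)$. Now let $m\to\infty$.
\end{proof}

We also need weak mixing of all orders. The argument is the usual one for operators, cf. \cite{GP05} and \cite[Section 4]{Leo}.

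\begin{prop}\label{prop:mixing}
Let $T$ be a universal homomorphism of a Polish group $X$, and assume \textup{(R)}. Then $\bigcap_{j\le r}N(V,Q_j)\neq\emptyset$ for all nonempty open sets $V,Q_1,\ldots,Q_r$.
\end{prop}
\begin{proof}
First, $N(V,Q)$ is syndetic for all nonempty open $V,Q$. Indeed, by universality there is $m$ such that $P:=V\cap T^{-m}[Q]$ is nonempty, and then $N(P,P)+m\subseteq N(V,Q)$. The set $N(P,P)$ is clearly syndetic if $P$ satisfies \ref{r1}. If $P$ satisfies \ref{r2}, we use Khintchine's recurrence theorem, by which $\{n:\mu(P\cap T^{-n}[P])>0\}$ is syndetic whenever $\mu$ is invariant and $\mu(P)>0$, see \cite{Pet}.

Call $S\subseteq\omega$ \emph{thickly syndetic} if $\{n:[n,n+L]\subseteq S\}$ is syndetic for every $L$. The intersection of two such sets is thickly syndetic, since each sufficiently long interval contained in the first one includes an interval of prescribed length contained in the second one.

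Let $W$ be an open neighborhood of $0$ and put $W_L:=\bigcap_{i\le L}T^{-i}[W]$, which is again an open neighborhood of $0$. If $n\in N(V,W_L)$, then $[n,n+L]\subseteq N(V,W)$. If $n\in N(W_L,Q)$ and $n\ge L$, then $[n-L,n]\subseteq N(W,Q)$. Hence $N(V,W)$ and $N(W,Q)$ are thickly syndetic.

Finally, choose $W$ and nonempty open sets $V',Q'$ with $V'+W\subseteq V$ and $W+Q'\subseteq Q$. Since $T$ is a homomorphism, $N(V',W)\cap N(W,Q')\subseteq N(V,Q)$. Thus every $N(V,Q)$ is thickly syndetic, and the claim follows.
\end{proof}

In general, every translate of a dense open set may miss a set of positive measure. The next result excludes this for backward invariant open sets.

\begin{prop}\label{prop:fubini}
Let $T$ be a universal homomorphism of a Polish group $X$, and assume \textup{(R)}. Let $\mu$ be a finitely supported or invariant probability measure. Fix a nonempty open set $V_0$ and put $O:=\bigcup_nT^{-n}[V_0]$. Then
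$$
\{y\in X:y+z\in O\text{ for $\mu$-almost every }z\}
$$
is comeager.
\end{prop}
\begin{proof}
The open set $O$ contains all universal points, so it is dense. This settles the case of finite support.

Suppose that $\mu$ is invariant and define $h(y):=\mu(-y+O)$. If $F$ is compact and $y_0+F\subseteq O$, then $y+F\subseteq O$ for all $y$ near $y_0$. By inner regularity, $h$ is therefore lower semicontinuous. So it suffices to prove that $s:=\sup_Vh$ equals $1$ for each nonempty open set $V$: the sets $\{h>1-1/k\}$ will then be open and dense.

Suppose that $s<1-\varepsilon$ for some $\varepsilon>0$, and fix a compact set $E$ with $\mu(E)>1-\varepsilon$. By compactness and continuity of the addition, there are open sets $P_1,\ldots,P_r$ covering $E$ and nonempty open sets $Q_1,\ldots,Q_r$ such that
$$
Q_j+P_j\subseteq V_0\quad\text{for all }j\le r.
$$
Put $\beta:=(1-\varepsilon-s)/r>0$. By the definition of $s$, there are a compact set $F$ and a nonempty open set $V'\subseteq V$ such that
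$$
V'+F\subseteq O\quad\text{and}\quad s-\beta<\mu(F)\le s.
$$
By Proposition \ref{prop:mixing}, we can pick $n\in\bigcap_jN(V',Q_j)$. Since $\mu$ is invariant, $\mu(T^{-n}[E]\setminus F)>1-\varepsilon-s=r\beta$. Hence $\mu(T^{-n}[P_j]\setminus F)\ge\beta$ for some $j$. Choose $y\in V'$ with $T^ny\in Q_j$. For every $z\in T^{-n}[P_j]$ we have $T^n(y+z)\in Q_j+P_j\subseteq V_0$, so that $y+z\in O$. As also $y+F\subseteq O$, we obtain $h(y)\ge\mu(F)+\beta>s$, a contradiction.
\end{proof}

\section{The zero-one law and its applications}\label{sec:main}

\subsection{Cluster points of universal orbits}
We can now prove the main result. It should be compared with \cite[Theorem 5.19 and Remark 5.20]{Leo} and with \cite{Zhao}. There, the frequency of the visits to a neighborhood of $0$ is bounded below independently of the neighborhood. No such uniformity is assumed here.

\begin{thm}\label{thm:main}
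Let $(X,T)$ be a dynamical system, where $X$ is a Polish group and $T$ is a homomorphism. Let $\I=\Exh(\varphi)$, with $\varphi$ strongly-right-translation invariant, and assume \textup{(R)}. Then the following are equivalent\textup{:}
\begin{enumerate}
\item $\Univ_T(\I)$ is comeager\textup{;}
\item $T$ is $\I$-universal\textup{;}
\item $\Gamma_x(\I)\neq\emptyset$ for some universal point $x$\textup{;}
\item for each open neighborhood $W$ of $0$, there are a universal point $x$ and $\eta\in X$ such that $N(x,W+\eta)\in\I^+$.
\end{enumerate}
\end{thm}
\begin{proof}
It is clear that (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv). Assume (iv) and fix a nonempty open set $U$. Choose $u\in U$ and an open neighborhood $W$ of $0$ with $W+W+u\subseteq U$. Let $x$ and $\eta$ be given by (iv), and put
$$
U_1:=W+\eta\quad\text{and}\quad U_2:=-\eta+W+u.
$$
Then $U_1+U_2\subseteq U$, whence
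\begin{equation}\label{eq:sum}
N(y,U_1)\cap N(z,U_2)\subseteq N(y+z,U)\quad\text{for all }y,z\in X.
\end{equation}
Set $\alpha:=\tau\nf{N(x,U_1)}>0$. By Lemma \ref{lem:Gdelta}(iii), the set $G(U_1,\alpha)$ is comeager. Let $\mu$ and $\delta$ be provided by Lemma \ref{lem:average} for $U_2$. By Lemma \ref{lem:Gdelta}(ii), it suffices to show that $G(U,\tau\delta\alpha/2)$ is dense.

Suppose that it misses a nonempty open set $V_0$, and put $O:=\bigcup_nT^{-n}[V_0]$. If $T^nw\in V_0$, then
$$
\tau\nf{N(w,U)}\le\nf{N(w,U)-n}=\nf{N(T^nw,U)}<\tau\delta\alpha/2.
$$
Thus $\nf{N(w,U)}<\delta\alpha/2$ for all $w\in O$. By Proposition \ref{prop:fubini}, there is $y\in G(U_1,\alpha)$ such that $y+z\in O$ for $\mu$-almost every $z$. Using \eqref{eq:sum}, we reach the contradiction
\[
\delta\alpha\le\delta\nf{N(y,U_1)}\le\int\nf{N(y,U_1)\cap N(z,U_2)}\,d\mu(z)\le\frac{\delta\alpha}{2}.\qedhere
\]
\end{proof}

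In the linear case, the theorem takes the form of a dichotomy.

\begin{cor}\label{cor:frechet}
Let $T$ be a hypercyclic operator on a Fr\'echet space. Let $\I=\Exh(\varphi)$, with $\varphi$ strongly-right-translation invariant, and assume \textup{(R)}. Then exactly one of the following holds\textup{:}
\begin{enumerate}
\item $T$ is $\I$-hypercyclic\textup{;}
\item there is a continuous seminorm $p$ such that $\{n\in\omega:p(T^nx)\le M\}\in\I$ for every hypercyclic vector $x$ and every $M>0$.
\end{enumerate}
\end{cor}
\begin{proof}
The two conditions are clearly incompatible. If (i) fails, then condition (iv) of Theorem \ref{thm:main} fails for some $W$. Choose $p$ with $\{p\le1\}\subseteq W$, and apply this failure to $\eta=0$ and to the hypercyclic vectors $x/M$.
\end{proof}

\begin{rmk}
For $\I=\Z$, the second alternative occurs for Menet's chaotic operators which are not upper frequently hypercyclic \cite{Men}. Property (R) cannot be weakened to reiterative recurrence, that is, to the density of the points which return to each of their neighborhoods with positive upper Banach density. Indeed, by \cite{BMPP} there is a reiteratively hypercyclic unilateral weighted shift on $c_0$ which is not upper frequently hypercyclic, and its generic orbit has $0$ as a $\Z$-cluster point by Theorem \ref{thm:generic} below. On separable reflexive Banach spaces, however, reiterative recurrence yields an invariant measure with full support \cite[Theorem 1.3]{GL}. In that setting (R) is thus a necessary condition for upper frequent hypercyclicity.
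\end{rmk}

\subsection{Banach spaces}
The next criterion does not assume that $T$ is universal. It is a version along $A$ of the argument in \cite[Theorem 2.12]{BGLP} and \cite[Proposition 5.1]{Leo}.

\begin{prop}\label{prop:along}
Let $T$ be a homomorphism of a Polish group $X$ and let $\I=\Exh(\varphi)$. Fix $A\in\I^+$ and suppose that\textup{:}
\begin{enumerate}[label={\rm (\alph*)}]
\item the set $D_A:=\{x\in X:\lim_{n\in A}T^nx=0\}$ is dense\textup{;}
\item for each nonempty open $U$ there is $z\in X$ with $A\cap N(z,U)\in\I^+$.
\end{enumerate}
Then $\Univ_T(\I)$ is comeager. Moreover, \textup{(R)} implies \textup{(b)}.
\end{prop}
\begin{proof}
Given a nonempty open set $U$, choose a nonempty open set $U'$ and a neighborhood $W$ of $0$ with $U'+W\subseteq U$. Choose $z$ with $\kappa:=\nf{A\cap N(z,U')}>0$. For $x\in D_A$, the set $N(z+x,U)$ contains all but finitely many elements of $A\cap N(z,U')$. So $G(U,\kappa)$ contains the dense set $z+D_A$, and Lemma \ref{lem:Gdelta}(ii) applies. The last assertion follows from Lemma \ref{lem:average}.
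\end{proof}

If $T$ is linear, then $D_A$ is a $T$-invariant subspace. Hence (a) holds as soon as $D_A$ contains a cyclic vector. Below, $B$ denotes the open unit ball.

\begin{cor}\label{cor:banach}
Let $T$ be an operator on a separable Banach space. Let $\I=\Exh(\varphi)$, with $\varphi$ strongly-right-translation invariant, and assume \textup{(R)}. Then the following are equivalent\textup{:}
\begin{enumerate}
\item $T$ is $\I$-hypercyclic\textup{;}
\item some hypercyclic orbit is bounded along a set in $\I^+$\textup{;}
\item $0\in\Lambda_x(\I)$ for some hypercyclic vector $x$\textup{;}
\item $0\in\Lambda_x(\I)$ for some cyclic vector $x$.
\end{enumerate}
\end{cor}
\begin{proof}
Corollary \ref{cor:frechet} gives (i) $\Leftrightarrow$ (ii), Proposition \ref{prop:along} gives (iv) $\Rightarrow$ (i), and (iii) $\Rightarrow$ (iv) is trivial. If (i) holds, then $G(B,\kappa)$ is comeager for some $\kappa>0$ by Lemma \ref{lem:Gdelta}(iii). So is $G(B/k,\kappa)=G(B,\kappa)/k$ for each $k\ge1$. Pick a hypercyclic vector $x$ in all these sets, and apply Lemma \ref{lem:diagonal} to $S_k:=N(x,B/k)$ to obtain (iii).
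\end{proof}

The equivalence (i) $\Leftrightarrow$ (iii) is due to Leonetti \cite[Corollary 5.21]{Leo} when the uniformly recurrent vectors are dense and $\nf\cdot$ is translation invariant. It follows from \cite{Zhao} when $\I=\Z$ and there is an invariant measure with full support.

For $\I=\Z$, the conditions of Proposition \ref{prop:along} are also necessary, so that no standing hypothesis is needed. We use a theorem of Ernst, Esser, and Menet \cite{EEM}: if $T$ is upper frequently hypercyclic, then so is $T\oplus T$.

\begin{thm}\label{thm:unconditional}
An operator $T$ on a separable Banach space $X$ is upper frequently hypercyclic if and only if there are a cyclic vector $x$ and a set $A\subseteq\omega$ such that $\lim_{n\in A}T^nx=0$ and each nonempty open set $U$ admits $z\in X$ with $\dd(A\cap N(z,U))>0$.
\end{thm}
\begin{proof}
Sufficiency follows from Proposition \ref{prop:along}. Conversely, let $T$ be upper frequently hypercyclic and let $(U_m:m\ge1)$ be a base of nonempty open sets. By Lemma \ref{lem:Gdelta}(iii), applied to $T\oplus T$ and $B\times U_m$, there is $\kappa_m>0$ such that
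$$
\{(x,z)\in X\times X:\dd(N(x,B/k)\cap N(z,U_m))\ge\kappa_m\}
$$
is comeager for $k=1$. The homeomorphisms $(x,z)\mapsto(x/k,z)$ show that it is comeager for all $k\ge1$. Pick $(x,z)$ in all these sets, with $x$ hypercyclic. By Lemma \ref{lem:diagonal}, for each $m$ there is $A_m\subseteq N(z,U_m)$ with $\dd(A_m)\ge\kappa_m$ and $\lim_{n\in A_m}T^nx=0$. After removing finitely many elements, we may assume $A_m\subseteq N(x,B/m)$. Then $A:=\bigcup_mA_m$ is as required, because $A\setminus N(x,B/k)\subseteq\bigcup_{m<k}(A_m\setminus N(x,B/k))$ is finite for each $k$.
\end{proof}

\subsection{Dense supply of null orbits}
Suppose that a dense set of orbits converges to $0$. By \cite[Theorem 5.7]{Leo}, the points whose orbit has a prescribed $\I$-limit point form an empty or comeager set. The analogue for cluster points was obtained there for $F_\sigma$ P-ideals \cite[Corollary 5.11]{Leo}. We prove it for all analytic P-ideals, under a weaker hypothesis. We also show that, in the separable case, one comeager set serves all targets.

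\begin{thm}\label{thm:generic}
Let $T$ be a homomorphism of a completely metrizable group $X$ and let $\I=\Exh(\varphi)$. Suppose that there is a dense set $D$ such that $\omega\setminus N(z,W)\in\I$ for all $z\in D$ and all neighborhoods $W$ of $0$. Then\textup{:}
\begin{enumerate}
\item for each $\eta\in X$, each of the sets $\{y:\eta\in\Gamma_y(\I)\}$ and $\{y:\eta\in\Lambda_y(\I)\}$ is empty or comeager\textup{;}
\item if $X$ is separable, there is a comeager set $G$ such that $\Gamma_x(\I)\subseteq\Gamma_y(\I)$ and $\Lambda_x(\I)\subseteq\Lambda_y(\I)$ for all $x\in X$ and $y\in G$.
\end{enumerate}
\end{thm}
\begin{proof}
For open sets, write $U'\prec U$ if $U'+W\subseteq U$ for some neighborhood $W$ of $0$. In this case $\nf{N(x+z,U)}\ge\nf{N(x,U')}$ for all $x\in X$ and $z\in D$. Hence $G(U,\nf{N(x,U')})$ is a dense $G_\delta$-set for each $x$. It follows that $G(U,s(U'))$ is comeager, where $s(U'):=\sup_x\nf{N(x,U')}$.

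Let $\mathcal B$ be a countable local base at $\eta$ in case (i), and a countable base of $X$ in case (ii). Let $G$ be the intersection of the sets $G(U,s(U'))$ over all pairs $U'\prec U$ in $\mathcal B$. Fix $x\in X$ and $y\in G$, and in case (ii) fix any $\eta\in X$. For each $U\in\mathcal B$ containing $\eta$, there is $U'\in\mathcal B$ with $\eta\in U'\prec U$, so that
$$
\nf{N(y,U)}\ge\nf{N(x,U')}.
$$
Thus $\eta\in\Gamma_x(\I)$ implies $\eta\in\Gamma_y(\I)$. If $\lim_{n\in A}T^nx=\eta$ with $A\in\I^+$, then $\nf{N(y,U)}\ge\nf A$ for all open $U\ni\eta$. Lemma \ref{lem:diagonal} then gives $\eta\in\Lambda_y(\I)$.
\end{proof}

\begin{rmk}
For $\I=\Z$ and $y\in G$ as in (ii), the set $\Lambda_y(\Z)$ is exactly the set of periodic points. Indeed, a periodic point is a $\Z$-limit point of its own orbit. Conversely, if $\lim_{n\in A}T^ny=\eta$ and $\dd(A)>0$, then $A\cap(A-k)$ is infinite for some $k\ge1$, whence $T^k\eta=\eta$.
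\end{rmk}

\section{Two chaotic shifts}\label{sec:examples}

In both examples, $T$ is the backward shift $(Tx)(t):=x(t+1)$, and the topology measures how far a sequence is from having period
$$
K_k:=k!
$$
on a certain window. The use of nested periods to limit the frequency of returns goes back to the operators of Menet \cite{Men} and of Grivaux, Matheron, and Menet \cite{GMM}, although our constructions are independent of theirs. Note that a periodic sequence is $K_k$-periodic for all large $k$.

\subsection{Cluster points without limit points}
We first show that Theorem \ref{thm:main} applies to systems which are not covered by the condition $c(T)>0$.

\begin{thm}\label{thm:frechetexample}
There is a chaotic, upper frequently hypercyclic operator $T$ on a Fr\'echet space $X$ such that $0\notin\Lambda_x(\Z)$ for every nonzero $x\in X$. In particular, $c(T)=0$.
\end{thm}
\begin{proof}
For $j\ge4$ and $k\ge1$, put $M_{k,j}:=(\frac12-\frac1j)K_{k+1}$. Let $\rho(t):=2^{-\max\{t,0\}}$, and for $x\in\mathbb K^{\mathbb Z}$ define
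$$
q_j(x):=\sum_{t\ge-j}\rho(t)|x(t)|+\sum_{k\ge1}14^k\sum_{t\ge-M_{k,j}}\rho(t)\,|x(t)-x(t-K_k)|.
$$
The $q_j$ increase with $j$. The sequences on which all of them are finite form a Fr\'echet space with continuous coordinates, completeness being a consequence of Fatou's lemma. This space contains the periodic sequences, and we let $X$ be their closure. Then $X$ is separable. Since $\rho(t-1)\le2\rho(t)$, we have $q_j(Tx)\le2q_j(x)$. So $T$ is an operator on $X$ with a dense set of periodic points.

\begin{claim}
$T$ is upper frequently hypercyclic.
\end{claim}
\begin{proof}
Suppose that $M_{k,j}\ge j$, and let $w$ be a $K_{k+1}$-periodic sequence, bounded by $C$, which vanishes on $[-M_{k,j}-K_k,K_k]$. In $q_j(w)$, the sums of level greater than $k$ vanish, and in the other sums only the terms with $t>K_k$ remain. Hence
\begin{equation}\label{eq:small}
q_j(w)\le C\,14^{k+1}2^{-K_k},
\end{equation}
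and the right-hand side tends to $0$ as $k\to\infty$.

A nonempty open set $U$ contains $\{y:q_j(y-z')<\varepsilon\}$ for some $j$, some $\varepsilon>0$, and some sequence $z'$ of period $d$. Fix any periodic sequence $z$. For large $k$, put $K:=K_{k+1}$ and
$$
E_k:=[-K/2-K_k,K_k]+K\mathbb Z,\qquad z_k:=z'+(z-z')\mathbf 1_{E_k}.
$$
By \eqref{eq:small}, applied to $z_k-z$ for each of the seminorms, $z_k\to z$ in $X$. Next, suppose that $n$ is a multiple of $d$ whose residue modulo $K$ lies in the interval
$$
(K/2-K/j+2K_k,\ K/2-2K_k).
$$
Then $[n-M_{k,j}-K_k,n+K_k]$ misses $E_k$. So \eqref{eq:small} applies to $T^nz_k-z'=T^n((z-z')\mathbf 1_{E_k})$, and $T^nz_k\in U$ if $k$ is large. Since $K_k/K\to0$, these $n$ have density at least $1/(2jd)$ for large $k$. Therefore the set of $y$ with $\dd(N(y,U))\ge1/(2jd)$ is dense, and Lemma \ref{lem:Gdelta}(ii) applies.
\end{proof}

\begin{claim}
If $x\in X$ and $\lim_{n\in A}T^nx=0$ with $\dd(A)>0$, then $x=0$.
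\end{claim}
\begin{proof}
Fix $0<\gamma<\dd(A)$ and $j\ge28/\gamma$, and write $M_k:=M_{k,j}$. Note that $M_k\ge K_{k+1}/4$. After scaling $x$, we may assume that $q_j(T^nx)\le1$ for all $n\in A\cup\{0\}$. For $n\in\mathbb Z$, put $I_k(n):=[n-M_k-K_k,n]$. By telescoping, for all $n\in A\cup\{0\}$,
\begin{equation}\label{eq:window}
|x(s)-x(t)|\le14^{-k}\quad\text{whenever }s,t\in I_k(n)\text{ and }s\equiv t\bmod K_k.
\end{equation}
Let $y_k$ be the $K_k$-periodic sequence which agrees with $x$ on $(-K_k,0]$.

Fix $k_0$ with $K_{k_0}\ge3j$. Choose an integer $R>M_{k_0}$ with $|A\cap[0,R)|>\gamma R$, and let $l>k_0$ satisfy $M_{l-1}<R\le M_l$. Put $S:=\{0\}\cup(A\cap[0,R))$. We observe that
\begin{equation}\label{eq:residues}
S\text{ meets more than }\gamma K_i/4\text{ residue classes modulo }K_i,\text{ for each }i\le l.
\end{equation}
Since $K_i$ divides $K_l$, it suffices to check this for $i=l$. If $R\le K_l$, the elements of $S$ are pairwise incongruent and $|S|>\gamma M_{l-1}\ge\gamma K_l/4$. If $R>K_l$, each class contains fewer than $2R/K_l$ elements of $S$, so $S$ meets more than $\gamma K_l/2$ classes.

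For $k_0\le k\le l$, define
$$
\xi_k:=\max\{|x(t)-y_k(t)|:t\in I_k(n),\ n\in S\}.
$$
We prove by downward induction that $\xi_k\le6\cdot14^{-k}$. For $k=l$ this follows from \eqref{eq:window}, because $(-K_l,0]\subseteq I_l(n)$ for all $n\in S$.

Let $k_0\le k<l$, and put $K:=K_{k+1}$ and $\sigma:=14^{-k}+2\xi_{k+1}$. We have $I_k(n)\subseteq I_{k+1}(n)$, and $y_{k+1}$ is $K$-periodic. Hence \eqref{eq:window} gives, for all $n\in S+K\mathbb Z$,
\begin{equation}\label{eq:window2}
|y_{k+1}(s)-y_{k+1}(t)|\le\sigma\quad\text{whenever }s,t\in I_k(n)\text{ and }s\equiv t\bmod K_k.
\end{equation}
At most $6K/j+3\le7K/j\le\gamma K/4$ integers $m\in(-K/2,K/2]$ fail the condition
$$
2K/j\le|m|\le M_k.
$$
By \eqref{eq:residues}, some $m\in S+K\mathbb Z$ satisfies it. The union of $[-M_k,M_k]$ and $[m-M_k,m+M_k]$ is an interval of length $2M_k+|m|\ge K$. So each $n\in S$ is congruent modulo $K$ to some $n'$ with $|n'|\le M_k$ or $|n'-m|\le M_k$.

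If $|a-b|\le M_k$, then $I_k(a)\cap I_k(b)$ meets every residue class modulo $K_k$. Let $t\in I_k(n)$ with $n\in S$, and let $t_0\in(-K_k,0]$ be congruent to $t$ modulo $K_k$. We translate $t$ into $I_k(n')$ by a multiple of $K$, and then reach $t_0$ through at most the three windows $I_k(n')$, $I_k(m)$, $I_k(0)$. By \eqref{eq:window2}, $|y_{k+1}(t)-y_{k+1}(t_0)|\le3\sigma$. Since $y_{k+1}(t_0)=x(t_0)=y_k(t)$, we get
$$
\xi_k\le\xi_{k+1}+3\sigma=7\xi_{k+1}+3\cdot14^{-k}\le6\cdot14^{-k},
$$
which completes the induction.

As $R$ can be arbitrarily large, $|x(t)-y_{k_0}(t)|\le6\cdot14^{-k_0}$ for all $n\in A$ and $t\in I_{k_0}(n)$. Given $s\in(-K_{k_0},0]$ and $n\in A$, pick $t_n\in(n-K_{k_0},n]$ congruent to $s$ modulo $K_{k_0}$. Then $x(t_n)=(T^nx)(t_n-n)\to0$ along $A$, while $y_{k_0}(t_n)=x(s)$. Thus $|x(s)|\le6\cdot14^{-k_0}$. Letting $k_0\to\infty$, we obtain $x(s)=0$ for all $s\le0$. The same applies to each $T^ix$, whose orbit also tends to $0$ along $A$. Hence $x=0$.
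\end{proof}

Finally, if $c(T)>0$, then Lemmas \ref{lem:Gdelta}(iii) and \ref{lem:diagonal} would give a comeager set of vectors $x$ with $0\in\Lambda_x(\Z)$. This contradicts the last claim.
\end{proof}

\subsection{Upper versus lower density}
An operator with a dense set of periodic points and a dense set of null orbits is upper frequently hypercyclic, by \cite[Corollary 5.20]{GMM} or by Proposition \ref{prop:along} with $A=\omega$. Chaotic, upper frequently hypercyclic operators which are not frequently hypercyclic were constructed in \cite{GMM}. It was asked in \cite[Question 2.13]{BGLP} whether a dense set of null orbits forces a frequently recurrent, or chaotic, operator to be frequently hypercyclic. The question was raised even for chaotic operators whose generalized kernel $\bigcup_n\ker T^n$ is dense. The answer is negative in this strongest form.

\begin{thm}\label{thm:hilbertexample}
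There is a chaotic operator $T$ on a separable Hilbert space $X$, with dense generalized kernel, such that $\{n\in\omega:\|T^nx\|\le M\}$ has lower density zero for every hypercyclic vector $x$ and every $M>0$. In particular, $T$ is upper frequently hypercyclic but not frequently hypercyclic.
\end{thm}
\begin{proof}
For $k\ge3$, put $L_k:=K_{k+1}-2K_k$ and $w_k(t):=2^{k-\max\{t-L_k,0\}}$. For $x\in\mathbb K^\omega$, define
$$
\|x\|^2:=\sum_{t\ge0}4^{-t}|x(t)|^2+\sum_{k\ge3}\ \sum_{t\ge K_k}w_k(t)^2\,|x(t+K_k)-x(t)|^2.
$$
The sequences of finite norm form a Hilbert space with continuous coordinates. It contains the space $c_{00}$ of finitely supported sequences, as well as all periodic sequences. Let $X$ be the closure of $c_{00}$. Since $w_k(t)\le2w_k(t+1)$, we have $\|Tx\|\le2\|x\|$. So $T$ is an operator on $X$, and its generalized kernel $c_{00}$ is dense.

\begin{claim}
The periodic sequences belong to $X$ and are dense in it.
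\end{claim}
\begin{proof}
Let $z$ be $K_{k+1}$-periodic and bounded by $C$, and put $u:=z\mathbf 1_{[K_{k+1},\infty)}$. In $\|u\|^2$, the sums of level $i>k$ vanish. For $i\le k$, only the terms with $t\ge K_{k+1}-K_k=L_k+K_k$ remain, and for these $w_i(t)\le2^{k-(t-L_k)}$. Hence
$$
\|u\|^2\le2C^24^{-K_{k+1}}+6kC^24^{k-K_k},
$$
which tends to $0$ as $k\to\infty$. For a fixed periodic $z$, the sequences $z-u\in c_{00}$ therefore converge to $z$. For a fixed $x\in c_{00}$ and large $k$, let $z$ be the $K_{k+1}$-periodic sequence which agrees with $x$ on $[0,K_{k+1})$. Then $z-x=u$, so these periodic sequences converge to $x$.
\end{proof}

By Proposition \ref{prop:along} with $A=\omega$, the operator $T$ is upper frequently hypercyclic, and hence chaotic.

\begin{claim}
If $\|x\|\le1$ and $A:=\{n\in\omega:\|T^nx\|\le1\}$ has positive lower density, then the sequence $x$ is bounded.
\end{claim}
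\begin{proof}
Since $0\in A$, there is $\gamma\in(0,1]$ such that $|A\cap[0,R)|\ge\gamma R$ for all integers $R\ge1$. Put $\varepsilon_k:=\sqrt k\,2^{-k}$ and $J_k(n):=[n+K_k,n+K_{k+1}-K_k)$. By telescoping and the Cauchy--Schwarz inequality, for all $n\in A$ and $k\ge3$,
\begin{equation}\label{eq:J}
|x(s)-x(t)|\le\varepsilon_k\quad\text{whenever }s,t\in J_k(n)\text{ and }s\equiv t\bmod K_k.
\end{equation}
From now on, let $k>5/\gamma$. Then $\gamma(k-2)>2$, so there is $n\in A$ with $2K_k\le n\le(k-2)K_k=K_{k+1}-3K_k$. The windows $J_k(0)$ and $J_k(n)$ share at least $K_k$ consecutive integers, and together they cover $[K_k,K_{k+1}+K_k)$. Hence
\begin{equation}\label{eq:J2}
|x(s)-x(t)|\le2\varepsilon_k\quad\text{whenever }s,t\in[K_k,K_{k+1}+K_k)\text{ and }s\equiv t\bmod K_k.
\end{equation}

Fix $t\in[K_{k+1},K_{k+2})$, and let $t'\in[K_{k+1},K_{k+1}+K_k)$ be congruent to $t$ modulo $K_k$. The window $J_k(n)$ contains an integer congruent to $t$ modulo $K_{k+1}$ unless $n$ lies in one of $2K_k$ residue classes modulo $K_{k+1}$. The same holds for $t'$. Within $[0,(k+1)K_{k+1})$, these classes contain at most $4K_k(k+1)=4K_{k+1}$ integers in total, whereas $A$ has more than $5K_{k+1}$ elements there. So we can choose $n\in A\cap[K_{k+1},(k+1)K_{k+1})$ and
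$$
v,v'\in J_k(n)\subseteq[K_{k+1},K_{k+2})\quad\text{with}\quad v\equiv t,\ \ v'\equiv t'\bmod K_{k+1}.
$$
In particular, $v\equiv v'\bmod K_k$. We apply \eqref{eq:J2} at level $k+1$ to the pairs $t,v$ and $v',t'$, then \eqref{eq:J} to $v,v'$, and \eqref{eq:J2} at level $k$ to $t',t'-K_k$. This gives
$$
|x(t)-x(t'-K_k)|\le4\varepsilon_{k+1}+3\varepsilon_k.
$$
Since $t'-K_k\in[K_k,K_{k+1})$, the numbers $b_k:=\max\{|x(s)|:K_k\le s<K_{k+1}\}$ satisfy $b_{k+1}\le b_k+4\varepsilon_{k+1}+3\varepsilon_k$. As $\sum_k\varepsilon_k<\infty$, the sequence $x$ is bounded.
\end{proof}

If $x$ is hypercyclic, then the values $x(n)=(T^nx)(0)$ are dense in $\mathbb K$, so $x$ is unbounded. Applying the last claim to $x/\max\{M,\|x\|\}$, we conclude that $\{n:\|T^nx\|\le M\}$ has lower density zero.
\end{proof}

\end{document}
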